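\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ctot}{{\bf C}_{\mathrm{tot}}}
\newcommand{\reach}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Distributed Detection over Random Networks:\\ Exact Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact exponential decay rate of the error probability, at every sensor, for running consensus detection over independent identically distributed (i.i.d.) random networks. For generic networks, only bounds were available. The rate follows from a large deviations principle that holds for every i.i.d. sequence of stochastic weight matrices, directed or not, and for spatially correlated, non-Gaussian observations. We deduce a necessary and sufficient condition for a given sensor to attain the Chernoff information of the centralized detector. For doubly stochastic weights with positive diagonals, all sensors attain it if and only if one explicit inequality holds for each cut of the network. Examples show that the rate depends on the values of the weights, and not just on the law of the random graph, and that it can exceed the exponent of the best Chernoff bound.
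\end{abstract}

\textbf{Keywords:} Distributed detection, running consensus, random network, error exponent, large deviations principle, products of stochastic matrices.

\section{Introduction}

In running consensus detection~\cite{Braca}, each of $N$ sensors repeatedly averages its decision variable with those of its neighbors and adds a term computed from its latest observation. Large deviations results for this type of detector fall into three groups. The first treats static networks, where the decay rate of the error probability is known exactly~\cite{Directed,Lalitha} and current work concerns subexponential factors~\cite{Carpentiero}. The second treats random networks and bounds the rate from below through a single measure of connectivity. This line was opened by Bajovi\'c, Jakoveti\'c, Xavier, Sinopoli, and Moura~\cite{Source} and continued in~\cite{NonGaussian,Rate}. The third, due to Bajovi\'c~\cite{Inaccuracy}, bounds the large deviations rate function of each sensor from both sides. These bounds meet in special cases, such as pendant nodes and regular networks, and leave a gap in general.

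This paper closes the gap. We determine the rate function and the error exponent of every sensor, and we locate exactly the ``phase change'' found in~\cite{Source}, beyond which a sensor attains the centralized Chernoff information $\Ctot$.

Specifically, the decision variable of sensor $i$ weighs the observations taken $t$ steps earlier by a probability vector $p(t)$, which we call a profile. The profiles form a Markov chain, and each communicating class of this chain supplies one mode of decay. We show that the exponent is determined by two modes, subject to the constraint that the chain can visit \emph{one after the other} (Theorems~\ref{thm-ldp} and~\ref{thm-exponent}). This yields a necessary and sufficient condition for the optimality of one sensor (Theorem~\ref{thm-optimal}) and a finite criterion for the optimality of all sensors (Theorem~\ref{thm-cut}). For instance, take independent, identical Gaussian sensors and symmetric weights with positive diagonals. Then all sensors are asymptotically optimal if and only if
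\begin{equation}
\label{eqn-intro}
\mathcal{J}(D)\;\geq\;\frac{N-|D|}{|D|}\,\Ctot\quad\mbox{for every nonempty set $D$ of sensors,}
\end{equation}
where $e^{-\mathcal{J}(D)}$ is the probability that no link leaves $D$ at a given time step.

We now compare with the closest work. The main result of~\cite{Source} (Theorem~6 in the arXiv version) concerns correlated Gaussian observations and symmetric weight matrices $W$. It bounds the exponent from below in terms of $r=\lambda_2(\E[W^2])$, and it proves optimality when $|\log r|$ exceeds a threshold. Theorem~\ref{thm-exponent} gives the exact exponent in every case where that bound is positive. Reference~\cite{NonGaussian} allows non-Gaussian observations and replaces $|\log r|$ by the rate of consensus, which~\cite{Rate} evaluates as $\mathcal{J}=\min_{0<|D|<N}\mathcal{J}(D)$. In the setting of~\eqref{eqn-intro}, the sufficient condition obtained from~\cite{NonGaussian,Rate,Inaccuracy} is $\mathcal{J}\geq(N-1)\Ctot$. It can be off by a factor of order $N$ (Section~\ref{sec-examples}).

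Reference~\cite{Inaccuracy} assumes independent, identically distributed sensors and symmetric weights with positive diagonals. Its bounds are convex envelopes of two functions, and its converse bounds come from keeping a group of sensors isolated for a fraction of the time. Our formula builds on both ideas. In particular, for the sets $D$ that arise there as components, the necessity of~\eqref{eqn-intro} is implicit in~\cite{Inaccuracy}; the sufficiency is new. The bounds in~\cite{Inaccuracy} are convex and see the network only through the law of its graph. We show that the true rate function has, in general, neither property. For directed random networks, \cite{Directed} places the rate between those of an isolated sensor and a fusion center; in the i.i.d. case, we identify it.

It is known that reducible Markov chains can have nonconvex rate functions, governed by ordered sequences of communicating classes; see~\cite{Dinwoodie,JiangWu} and the weak large deviations principles of Daures~\cite{Daures1,Daures2}. From this literature we borrow that picture and the strategy of cutting trajectories into pieces and joining them again, but none of its theorems. Our chain lives on a continuum, its transition laws from nearby points may be mutually singular, and the relevant classes may be reached only in the limit. We handle this through the nonexpansiveness of stochastic matrices.

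\mypar{Paper organization} Section~\ref{sec-prelim} collects standard facts. Section~\ref{sec-central} gives the observation model and the centralized benchmark. Section~\ref{sec-distributed} describes the detector and defines profiles and modes. Section~\ref{sec-three} works out a three sensor network, and Section~\ref{sec-general} treats the general case. Section~\ref{sec-examples} compares the results with earlier bounds on examples, and Section~\ref{sec-conclusion} concludes. The lemmas are proved in the Appendix.

\mypar{Notation} We write $\one$ for the all-ones vector, $e_i$ for the $i$-th canonical vector, and $\Delta$ for the probability simplex in $\R^N$, $N\geq 2$. For a nonempty $D\subseteq\{1,\dots,N\}$, $u_D\in\Delta$ is uniform on $D$; also $u=\one/N$ and $J=\one\one^\top/N$. The Euclidean (or spectral) norm is $\|\cdot\|$, and $\rho(\cdot)$ is the spectral radius. Distances in $\Delta$ are measured in $\|\cdot\|_1$. Further, $\E[X;\mathcal{A}]$ is the expectation of $X$ times the indicator of $\mathcal{A}$, $[a]_+=\max\{a,0\}$, and $f^*(x)=\sup_\lambda\{\lambda^\top x-f(\lambda)\}$. We abbreviate lower (upper) semicontinuous by l.s.c. (u.s.c.).

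\section{Preliminaries}
\label{sec-prelim}
This section states the standard results that the proofs rely on.

\mypar{Large deviations principle} Random vectors $X_k\in\R^d$ satisfy the large deviations principle (LDP) with an l.s.c. rate function $I$ if, for each Borel set $F$,
\[
-\inf_{F^\circ}I\leq\liminf_{k\to\infty}\frac1k\log\Prob(X_k\in F)\leq\limsup_{k\to\infty}\frac1k\log\Prob(X_k\in F)\leq-\inf_{\overline F}I.
\]
By~\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it suffices that $X_k$ be exponentially tight and that, for each $x$,
\begin{align}
\label{eqn-local-upper}
\lim_{\delta\downarrow0}\limsup_{k\to\infty}\frac1k\log\Prob(\|X_k-x\|<\delta)&\leq-I(x),\\
\label{eqn-local-lower}
\lim_{\delta\downarrow0}\liminf_{k\to\infty}\frac1k\log\Prob(\|X_k-x\|<\delta)&\geq-I(x).
\end{align}

\mypar{Convex analysis} Let $\{f_a\}$ be finite convex functions on $\R^d$ with a finite pointwise supremum. Then $(\sup_af_a)^*$ is the largest l.s.c. minorant of
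\begin{equation}
\label{eqn-hull}
x\mapsto\inf\Big\{\sum_{j=0}^d\theta_jf_{a_j}^*(x_j):\ \sum_{j=0}^d\theta_jx_j=x,\ \theta_j\geq0,\ \sum_{j=0}^d\theta_j=1\Big\},
\end{equation}
where the infimum runs also over the indices $a_j$~\cite[Theorem 16.5 and Corollary 17.1.3]{Rock}. For a finite convex $g$ on $\R$, Fenchel duality~\cite[Theorem 31.1]{Rock} gives
\begin{equation}
\label{eqn-fenchel}
\inf_{x\geq0}g^*(x)=\sup_{\lambda\geq0}\{-g(\lambda)\}.
\end{equation}
Finally, the minimax theorem~\cite{Sion} states that $\sup_\lambda\min_\theta=\min_\theta\sup_\lambda$ for a continuous function that is concave in $\lambda$ and convex in $\theta$, when both variables range over convex sets and the set of $\theta$'s is compact.

\section{Centralized detection}
\label{sec-central}

\subsection{Sensor observations model}
The sensors decide between hypotheses $H_0$ and $H_1$, which have positive prior probabilities. Under each hypothesis, the observation vectors $y(k)=(y_1(k),\dots,y_N(k))^\top$ are i.i.d. in $k$. Their two laws are distinct and mutually absolutely continuous. The log-likelihood ratio of $y(k)$ is a sum $L(k)=\sum_{j=1}^N\eta_j(k)$, where sensor $j$ computes $\eta_j(k)$ from $y_j(k)$. We assume throughout that
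\[
\Gamma(w):=\log\E\big[e^{w^\top\eta(k)}\,|\,H_0\big]<\infty,\qquad w\in\R^N.
\]
Then $\Gamma(0)=\Gamma(\one)=0$, and the corresponding function under $H_1$ is $\Gamma(\one+w)$.

The model includes the independent sensors of~\cite{NonGaussian}. It also includes the \emph{Gaussian model} of~\cite{Source}, where $y(k)\sim\mathcal{N}(m_l,S)$ under $H_l$ and $S$ is positive definite. There, $\eta_j(k)=v_j(y_j(k)-[m_0+m_1]_j/2)$ with $v=S^{-1}(m_1-m_0)$. Under $H_0$, $\eta(k)$ has covariance $S^\eta=\mathrm{Diag}(v)\,S\,\mathrm{Diag}(v)$ and mean $-\frac12\mathrm{Diag}(v)Sv=-\frac12S^\eta\one$.

\subsection{Optimal centralized detection}
Since $L(k)$ takes both signs, $s\mapsto\Gamma(s\one)$ is strictly convex and grows at least linearly as $|s|\to\infty$. Let $s^\star\in(0,1)$ be its minimizer. The Chernoff information is $\Ctot=-\Gamma(s^\star\one)>0$. By the Chernoff lemma~\cite[Corollary 3.4.6]{DZ}, this is the largest decay rate of the Bayes error probability over all tests. A test that attains it is \emph{asymptotically optimal}. In the Gaussian model, $s^\star=1/2$, $\Ctot=\frac18\one^\top S^\eta\one$, and
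\begin{equation}
\label{eqn-gamma-gauss}
\Gamma(w)=\tfrac12w^\top S^\eta(w-\one)=\tfrac12\big(w-\tfrac12\one\big)^\top S^\eta\big(w-\tfrac12\one\big)-\Ctot.
\end{equation}
By \emph{identical Gaussian sensors} we mean that $S^\eta$ is $8\Ctot/N$ times the identity.

\section{Distributed detection}
\label{sec-distributed}
The running consensus recursion is
\begin{equation}
\label{eqn-alg}
x(k+1)=\frac{k}{k+1}W(k)x(k)+\frac1{k+1}\eta(k+1),\qquad x(1)=\eta(1).
\end{equation}
Sensor $i$ decides $H_1$ if and only if $x_i(k)>0$, and $P_i^e(k)$ denotes its Bayes error probability. The law of the network is the same under both hypotheses.

For the LDP we fix the hypothesis and, as in~\cite{Inaccuracy}, allow vector innovations. Thus $\eta(k)$ is any random $N\times d$ matrix, and $x_i(k)\in\R^d$ is the $i$-th row of $x(k)$. Detection corresponds to $d=1$. Let $|\eta|$ be the largest Euclidean norm of a row of $\eta$.

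\begin{assumption}
\label{ass-basic}
\begin{enumerate}
\item The matrices $W(k)$ are i.i.d., with nonnegative entries and unit row sums.
\item The $\eta(k)$ are i.i.d., and $\ell(s):=\log\E[e^{s|\eta|}]<\infty$ for all $s\geq0$.
\item The sequences $\{W(k)\}$ and $\{\eta(k)\}$ are independent.
\end{enumerate}
\end{assumption}

The results on detection, but not the LDP, also use a nondegeneracy condition.

\begin{assumption}
\label{ass-nondeg}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $W$ is doubly stochastic almost surely, and $r:=\|\E[WW^\top]-J\|<1$.
\item[(b)] Under $H_0$, $\eta$ has a nonsingular covariance, and for each $p\in\Delta$ the variable $p^\top\eta$ takes both signs with positive probability.
\end{enumerate}
\end{assumption}

For symmetric $W$, $r$ is the quantity used in~\cite{Source}, whose bound is zero when $r=1$. Condition~(b) places no restriction on the network. It holds in the Gaussian model if all $v_j\neq0$, and for independent sensors if each sensor's two laws differ.

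\mypar{Profiles} Let $(V(t),\xi(t))$, $t\geq0$, be i.i.d. copies of $(W,\eta)$. For $z\in\Delta$, define under $\Prob_z$
\[
p(0)=z,\qquad p(t+1)=V(t)^\top p(t),\qquad Z(n)=\sum_{t=0}^{n-1}\xi(t)^\top p(t).
\]
Unrolling~\eqref{eqn-alg} gives $kx(k)=\eta(k)+W(k-1)\eta(k-1)+W(k-1)W(k-2)\eta(k-2)+\cdots$. Hence $x_i(k)$ has the law of $Z(k)/k$ under $\Prob_{e_i}$. (In the variant of~\cite{NonGaussian,Inaccuracy}, the sum runs over $1\leq t\leq k$. This changes two terms and does not affect the LDP.)

The function $\Lambda(p,\lambda):=\log\E[\exp(p^\top\eta\lambda)]$ is continuous, and $|\Lambda(p,\lambda)|\leq\ell(\|\lambda\|)$. For an event $\mathcal{A}$ determined by the $V(t)$'s,
\begin{equation}
\label{eqn-fk}
\E_z\big[e^{\lambda^\top Z(n)};\mathcal{A}\big]=\E_z\Big[\exp\sum_{t<n}\Lambda(p(t),\lambda);\mathcal{A}\Big].
\end{equation}
Every stochastic matrix $A$ is nonexpansive on profiles:
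\begin{equation}
\label{eqn-nonexp}
\|A^\top p-A^\top q\|_1\leq\|p-q\|_1.
\end{equation}

\mypar{Reachability} Let $\mathcal{R}(p)$ be the closure of the set of vectors $A_n^\top\cdots A_1^\top p$, where $n\geq0$ and each $A_j$ lies in the support of the law of $W$. Write $p\reach q$ if $q\in\mathcal{R}(p)$. Almost surely, $p(s)\reach p(t)$ for all $s\leq t$.

\begin{lemma}
\label{lem-reach}
The relation $\reach$ is reflexive, transitive, and closed in $\Delta\times\Delta$. For each $\epsilon>0$ there are $n_0<\infty$ and $\kappa>0$ such that, whenever $z\reach q$, some $n\leq n_0$ satisfies $\Prob_z(\|p(n)-q\|_1<\epsilon)\geq\kappa$.
\end{lemma}

The \emph{class} of $p$ is the compact set $K(p)=\{q:\,p\reach q\reach p\}$. A set $T\subseteq\Delta$ is \emph{ordered} if $p\reach q$ or $q\reach p$ for all $p,q\in T$.

\mypar{Modes} Define
\begin{equation}
\label{eqn-mode}
G_n(p,\lambda)=\sup_{z\in K(p)}\E_z\big[e^{\lambda^\top Z(n)};\,p(n)\in K(p)\big],\qquad
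\Psi_p(\lambda)=\inf_{n\geq1}\frac1n\log G_n(p,\lambda).
\end{equation}
A path that starts and ends in $K(p)$ stays in $K(p)$. Therefore $G_{n+m}\leq G_nG_m$, and the infimum in~\eqref{eqn-mode} is a limit. By H\"older's inequality and~\eqref{eqn-fk}, the \emph{mode} $\Psi_p$ is either finite and convex or identically $-\infty$. Also, $\Psi_p(0)\leq0$.

For the usual network models, Corollary~\ref{cor-explicit} will replace $\Psi_p$ by the elementary function
\begin{equation}
\label{eqn-psi}
\psi_p(\lambda)=\Lambda(p,\lambda)-c(p),\qquad c(p):=-\log\Prob(W^\top p=p)\in[0,\infty].
\end{equation}

In detection, a superscript $l\in\{0,1\}$ means that we use the law of $(-1)^l\eta$ under $H_l$. Thus
\[
\Lambda^0(p,\lambda)=\Gamma(\lambda p),\qquad\Lambda^1(p,\lambda)=\Gamma(\one-\lambda p).
\]
The function $\Lambda^l(u,\cdot)$ attains its minimum $-\Ctot$ only at $\lambda^\star_l$, where $\lambda^\star_0=Ns^\star$ and $\lambda^\star_1=N(1-s^\star)$.

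\section{Asymptotic performance of distributed detection: Three sensor example}
\label{sec-three}
A small example shows why profiles are needed. Three identical Gaussian sensors lie on the path $1-2-3$. With probability $\pi\in(0,1)$, only the link $\{1,2\}$ is active, and each of its endpoints gives weight $\alpha\in[1/2,1)$ to the other and $1-\alpha$ to itself. Call this matrix $A$. Otherwise only $\{2,3\}$ is active, with weights $1/2$. Call this matrix $B$.

\begin{proposition}
\label{prop-three}
Sensor $2$ is asymptotically optimal if and only if
\[
|\log\pi|\geq\tfrac12\Ctot\qquad\mbox{and}\qquad|\log(1-\pi)|\geq\tfrac12\Ctot\max\{1,(3\alpha-1)^2\}.
\]
\end{proposition}

The law of the graph does not involve $\alpha$, but the threshold does. So no formula in terms of the random graph alone can give the exponent. The mechanism is that sensor $1$ stays isolated for a long time, accumulates a large error, and passes it to sensor $2$ just before the decision.

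The proof applies condition~\eqref{eqn-gauss-opt} of the next section, which does not depend on this one.

\begin{IEEEproof}[Proof of Proposition~\ref{prop-three}]
Here $r<1$, and~\eqref{eqn-gauss-opt} reads $c(p)\geq3\Ctot\|p-u\|^2$ for $p\in\mathcal{R}(e_2)$. It is trivial at $u$ and wherever $c(p)=\infty$. Two cases remain. If $p_1=p_2\neq p_3$, it says $|\log\pi|\geq\frac12\Ctot(3p_3-1)^2$. If $p_1\neq p_2=p_3$, it says $|\log(1-\pi)|\geq\frac12\Ctot(3p_1-1)^2$.

On $\mathcal{R}(e_2)$ we have $p_3\leq1/2$, because $p_3$ changes only to $(p_2+p_3)/2$. We also have $p_1\leq\alpha$, because the largest entry is at most $\alpha$ after one step and never increases. The extreme cases $p_3=0$, $p_1=0$, and $p_1=\alpha$ are attained by $\lim_nA^ne_2$, $Be_2$, and $BAe_2$, respectively.
\end{IEEEproof}

\section{Asymptotic performance of distributed detection: General case}
\label{sec-general}
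We first find the rate function and the error exponent. We then characterize asymptotic optimality, and finally make the results explicit for doubly stochastic weights.

\subsection{Exact rate of decay}

\begin{theorem}[Large deviations principle]
\label{thm-ldp}
Under Assumption~\ref{ass-basic}, for each sensor $i$, the sequence $x_i(k)$ satisfies the LDP with the rate function
\begin{equation}
\label{eqn-rate}
I_i(x)=\min_{e_i\reach q^0\reach\cdots\reach q^d}\Big(\max_{0\leq j\leq d}\Psi_{q^j}\Big)^*(x).
\end{equation}
\end{theorem}

\begin{theorem}[Error exponent]
\label{thm-exponent}
Under Assumptions~\ref{ass-basic} and~\ref{ass-nondeg}, the limit $\mathcal{E}_i=\lim_{k\to\infty}-\frac1k\log P^e_i(k)$ exists for each sensor $i$, and
\begin{equation}
\label{eqn-exponent}
\mathcal{E}_i=\min_{l\in\{0,1\}}\ \min_{e_i\reach p\reach q}\ \sup_{\lambda\geq0}\ \min\big\{-\Psi^l_p(\lambda),\,-\Psi^l_q(\lambda)\big\}.
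\end{equation}
\end{theorem}

Theorem~\ref{thm-ldp} requires no symmetry, no connectivity, no positive diagonal, and no lower bound on the positive weights. In~\eqref{eqn-exponent}, $\lambda$ is chosen \emph{after} the pair $(p,q)$. A Chernoff bound uses one $\lambda$ for all pairs, and Section~\ref{sec-examples} shows that this can be strictly worse.

We prepare the proofs with four lemmas, all under Assumption~\ref{ass-basic}. The first two bound the contribution of paths that stay near a given set.

\begin{lemma}
\label{lem-loop}
Fix $\lambda$, $p$, and a real number $a>\Psi_p(\lambda)$. There are a neighborhood $U$ of $p$, open in $\Delta$, and $B<\infty$ such that, for all $z\in U$ and $n\geq0$,
\[
\E_z\big[e^{\lambda^\top Z(n)};\,p(n)\in U\big]\leq Be^{an}\qquad\mbox{and}\qquad\Psi_z(\lambda)\leq a.
\]
In particular, $p\mapsto\Psi_p(\lambda)$ is u.s.c.
\end{lemma}

\begin{lemma}
\label{lem-confined}
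Let $T\subseteq\Delta$ be nonempty and compact, and let $a>\max_{p\in T}\Psi_p(\lambda)$ be real. There is a set $O\supseteq T$, open in $\Delta$, such that
\[
\limsup_{k\to\infty}\frac1k\log\sup_{z\in\Delta}\E_z\big[e^{\lambda^\top Z(k)};\,p(0),\dots,p(k-1)\in O\big]\leq a.
\]
\end{lemma}

The third lemma explains why $d+1$ modes suffice, and the fourth is the lower bound.

\begin{lemma}
\label{lem-cara}
For each $p\in\Delta$, let $f_p$ be finite and convex on $\R^d$, or identically $-\infty$. Suppose that $p\mapsto f_p(\lambda)$ is u.s.c. for each $\lambda$. Define $I^f_i$ by~\eqref{eqn-rate} with $f$ in place of $\Psi$. Then the minimum is attained, $I^f_i$ is l.s.c., and $I_i^f\leq(\sup_{p\in T}f_p)^*$ for every nonempty ordered set $T\subseteq\mathcal{R}(e_i)$.
\end{lemma}

\begin{lemma}
\label{lem-lower}
Inequality~\eqref{eqn-local-lower} holds for $X_k=Z(k)/k$ under $\Prob_{e_i}$, with $I=I_i$.
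\end{lemma}

The idea of the upper bound is that the range of each trajectory is an ordered set. Compactness sorts the trajectories into finitely many groups, and each group receives its own Chernoff bound.

\begin{IEEEproof}[Proof of Theorem~\ref{thm-ldp}]
Exponential tightness follows from $\Prob_{e_i}(\|Z(k)\|>kR)\leq e^{k(\ell(1)-R)}$. By Lemma~\ref{lem-lower}, it remains to prove~\eqref{eqn-local-upper}.

Let $\mathcal{T}$ be the family of nonempty, compact, ordered subsets of $\mathcal{R}(e_i)$. The nonempty compact subsets of $\mathcal{R}(e_i)$ form a compact space in the Hausdorff metric. Since $\reach$ is closed, $\mathcal{T}$ is closed in this space, hence compact.

Fix $x$ and a real $a<I_i(x)$. By Lemmas~\ref{lem-loop} and~\ref{lem-cara}, each $T\in\mathcal{T}$ has a vector $\lambda_T$ with
\[
\max_{p\in T}\Psi_p(\lambda_T)<\lambda_T^\top x-a.
\]
Let $O_T$ be the open set that Lemma~\ref{lem-confined} provides for $T$, $\lambda_T$, and the level $\lambda_T^\top x-a$. The families $\{T'\in\mathcal{T}:T'\subseteq O_T\}$ are open and cover $\mathcal{T}$. Choose a finite subcover, indexed by $T_1,\dots,T_m$. Almost surely, $\{p(0),\dots,p(k-1)\}\in\mathcal{T}$. Therefore,
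\[
\Prob_{e_i}\big(\|Z(k)/k-x\|<\delta\big)\leq\sum_{j=1}^me^{-k(\lambda_{T_j}^\top x-\delta\|\lambda_{T_j}\|)}\,\E_{e_i}\big[e^{\lambda_{T_j}^\top Z(k)};\,p(0),\dots,p(k-1)\in O_{T_j}\big].
\]
The exponential growth rate of the right side is at most $-a+\delta\max_j\|\lambda_{T_j}\|$. Let $\delta\downarrow0$, and then $a\uparrow I_i(x)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-exponent}]
We first record a consequence of each part of Assumption~\ref{ass-nondeg}. Under~(a), $u$ is fixed by the chain, so $\Psi_u^l=\Lambda^l(u,\cdot)$. Conditioning on one step at a time gives
\begin{equation}
\label{eqn-r}
\E_z\|p(n)-u\|^2\leq r^n\|z-u\|^2,
\end{equation}
so $z\reach u$ for all $z$. Under~(b), each $p$ has a $\delta>0$ such that both events $\{\pm p^\top\eta>\delta\}$ have probability greater than $\delta$ under both hypotheses. This condition is open in $p$, so by compactness one $\delta$ serves for all $p$. Thus $\Lambda^l(p,\lambda)\geq\delta|\lambda|+\log\delta$, and~\eqref{eqn-fk} gives
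\begin{equation}
\label{eqn-coercive}
\Psi^l_p(\lambda)\geq\Psi^l_p(0)+\delta|\lambda|+\log\delta.
\end{equation}

The false alarm probability is $\Prob_{e_i}(Z(k)>0)$ with $l=0$, and the miss probability is $\Prob_{e_i}(Z(k)\geq0)$ with $l=1$. Fix $l$. By~\eqref{eqn-rate} and~\eqref{eqn-fenchel}, $\inf_{x\geq0}I_i^l(x)$ equals the minimum over $(p,q)$ in~\eqref{eqn-exponent}; that minimum is attained, by Lemma~\ref{lem-loop}. In view of Theorem~\ref{thm-ldp}, it suffices to show that $\inf_{x>0}I_i^l(x)\leq\inf_{x\geq0}I^l_i(x)$.

Take $e_i\reach p\reach q$ such that $g=\max\{\Psi^l_p,\Psi^l_q\}$ is finite. Put $h=\max\{g,\Psi^l_u\}$ under~(a), and $h=g$ under~(b). Under~(a) the set $\{p,q,u\}$ is ordered, so in both cases Lemma~\ref{lem-cara} gives $I^l_i\leq h^*\leq g^*$. The function $h$ grows at least linearly in both directions. Hence $h^*$ is finite near $0$ and, being convex, continuous at $0$. Consequently,
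\[
\inf_{x>0}I_i^l(x)\leq\inf_{x>0}h^*(x)=\inf_{x\geq0}h^*(x)\leq\inf_{x\geq0}g^*(x).
\]
Minimizing over $(p,q)$ completes the proof.
\end{IEEEproof}

\subsection{Necessary and sufficient condition for asymptotic optimality}
Optimality can be checked one mode at a time, at a single value of $\lambda$ per hypothesis.

\begin{theorem}
\label{thm-optimal}
Under Assumptions~\ref{ass-basic} and~\ref{ass-nondeg}, sensor $i$ is asymptotically optimal if and only if
\begin{equation}
\label{eqn-optimal}
\Psi_p^l(\lambda^\star_l)\leq-\Ctot\qquad\mbox{for all $p\in\mathcal{R}(e_i)$ and $l=0,1$.}
\end{equation}
If some sensor is asymptotically optimal, then $W$ is doubly stochastic almost surely.
\end{theorem}

\begin{IEEEproof}
If~\eqref{eqn-optimal} holds, then $\mathcal{E}_i\geq\Ctot$ by~\eqref{eqn-exponent}, and the Chernoff lemma gives equality.

Conversely, let $\mathcal{E}_i=\Ctot$ and $p\in\mathcal{R}(e_i)$. We claim that $p\reach u$ and that $W^\top u=u$ almost surely. Under~(a) this is already known, so assume~(b). By compactness and Zorn's lemma, $\mathcal{R}(p)$ contains a minimal nonempty closed set that is invariant under $A^\top$ for all $A$ in the support of $W$. By minimality, this set is a class $K(q)$. The chain never leaves it and, being a Feller chain on a compact set, has a stationary law $\mu$ there. Starting the chain from $\mu$ and applying Jensen's inequality in~\eqref{eqn-fk}, we get
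\[
\Psi_q^l(\lambda)\geq\int\Lambda^l(z,\lambda)\,\mu(dz).
\]
Apply~\eqref{eqn-exponent} to the pair $(q,q)$; the suprema are attained, by~\eqref{eqn-coercive}. We obtain $a_0,a_1\geq0$ with
\[
\int\Gamma(a_0z)\,\mu(dz)\leq-\Ctot,\qquad\int\Gamma(\one-a_1z)\,\mu(dz)\leq-\Ctot.
\]
Both numbers are positive, because $\Gamma(0)=\Gamma(\one)=0$. For $s=a_0/(a_0+a_1)$ and every $z$, we have $(1-s)a_0z+s(\one-a_1z)=s\one$. Hence
\[
-\Ctot\leq\Gamma(s\one)\leq\int\big[(1-s)\Gamma(a_0z)+s\,\Gamma(\one-a_1z)\big]\mu(dz)\leq-\Ctot.
\]
Under~(b), $\Gamma$ is strictly convex. So $a_0z=\one-a_1z$, that is, $z=u$, for $\mu$-almost every $z$. Thus $u\in K(q)$ and the point mass at $u$ is stationary. This proves the claim and the last statement of the theorem.

Now apply~\eqref{eqn-exponent} to the pair $(p,u)$. Since $\Psi^l_u=\Lambda^l(u,\cdot)$ tends to infinity, the supremum over $\lambda$ is attained. Its value is at least $\Ctot$, while $-\Psi^l_u(\lambda)<\Ctot$ for $\lambda\neq\lambda^\star_l$. It is therefore attained at $\lambda^\star_l$, which gives~\eqref{eqn-optimal}.
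\end{IEEEproof}

\subsection{Doubly stochastic weights}
For doubly stochastic weights, and so for all symmetric ones, the classes are finite.

\begin{lemma}
\label{lem-doubly}
Let $W$ be doubly stochastic almost surely.
\begin{enumerate}
\item Each element of $K(p)$ is a rearrangement of $p$.
\item Let $z\in K(p)$, and let $D=\{j:z_j\geq b\}$ be nonempty. Almost surely on the event $\{p(n)\in K(p)\}$ under $\Prob_z$, the chain driven by the same matrices from $u_D$ is uniform on some set at each time $t\leq n$.
\item If $W$ also has a positive diagonal almost surely, then $\Psi_p=\max_{z\in K(p)}\psi_z$.
\end{enumerate}
\end{lemma}

\begin{corollary}
\label{cor-explicit}
Let $W$ be doubly stochastic with a positive diagonal, almost surely. Then Theorems~\ref{thm-ldp}, \ref{thm-exponent}, and~\ref{thm-optimal} hold with $\psi$ in place of $\Psi$. In the Gaussian model, under Assumptions~\ref{ass-basic} and~\ref{ass-nondeg},
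\begin{equation}
\label{eqn-gauss-exp}
\mathcal{E}_i=\min\left\{\theta c(p)+(1-\theta)c(q)+\frac{\big[(\theta p+(1-\theta)q)^\top S^\eta\one\big]_+^2}{8\big(\theta\,p^\top S^\eta p+(1-\theta)\,q^\top S^\eta q\big)}\right\}.
\end{equation}
The minimum is over $\theta\in[0,1]$ and $e_i\reach p\reach q$ with $c(p),c(q)<\infty$, and $0/0=0$. Sensor $i$ is asymptotically optimal if and only if
\begin{equation}
\label{eqn-gauss-opt}
c(p)\geq\frac{N^2}8(p-u)^\top S^\eta(p-u)\qquad\mbox{for all }p\in\mathcal{R}(e_i).
\end{equation}
\end{corollary}

\begin{IEEEproof}
By Fatou's lemma, $\Prob(W^\top p=p)$ is u.s.c. in $p$, so Lemma~\ref{lem-cara} applies to $\psi$. Since $\psi_p\leq\Psi_p$, we have $I_i^\psi\geq I_i$. Lemma~\ref{lem-cara} for the ordered set $\bigcup_jK(q^j)$, together with Lemma~\ref{lem-doubly}, gives $I_i^\psi\leq I_i$. So $\psi$ may be used in~\eqref{eqn-rate} and, by~\eqref{eqn-fenchel}, in~\eqref{eqn-exponent}. It may be used in~\eqref{eqn-optimal} because $\mathcal{R}(e_i)$ is a union of classes.

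In the Gaussian model, \eqref{eqn-gamma-gauss} gives, for both values of $l$,
\[
-\psi^l_p(\lambda)=c(p)+\tfrac\lambda2\,p^\top S^\eta\one-\tfrac{\lambda^2}2\,p^\top S^\eta p.
\]
In~\eqref{eqn-exponent}, a profile of infinite cost can be replaced by the other member of its pair. Write the minimum of the two terms as a minimum over their convex combinations, exchange it with the supremum by the minimax theorem, and maximize the quadratic over $\lambda\geq0$. This gives~\eqref{eqn-gauss-exp}. Setting $w=Np/2$ in~\eqref{eqn-gamma-gauss} turns~\eqref{eqn-optimal} into~\eqref{eqn-gauss-opt}.
\end{IEEEproof}

As a check, consider the switching fusion network of~\cite{Source}, where $W$ is either $J$ or the identity. Then $\mathcal{R}(e_i)=\{e_i,u\}$. For identical sensors, \eqref{eqn-gauss-exp} becomes $\min_\theta\{\theta c(e_i)+\Ctot/(1+(N-1)\theta)\}$, which is the rate in~\cite[Theorem 5]{Source}.

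The sets $\mathcal{R}(e_i)$ can be complicated. They drop out when we ask, as~\cite{Source} does, that \emph{every} sensor be optimal. For nonempty sets $D,D'$ of sensors, define
\[
M^l_{DD'}=e^{\Lambda^l(u_D,\lambda^\star_l)}\,\Prob(W^\top u_D=u_{D'}),\qquad
\mathcal{J}(D)=-\log\Prob(W_{jm}=0\ \ \forall j\in D,\ m\notin D).
\]

\begin{theorem}[Optimality of all sensors]
\label{thm-cut}
Let Assumptions~\ref{ass-basic} and~\ref{ass-nondeg} hold, and let $W$ be doubly stochastic almost surely. All sensors are asymptotically optimal if and only if $\rho(M^l)\leq e^{-\Ctot}$ for $l=0,1$. If $W$ has a positive diagonal almost surely, this is equivalent to
\begin{equation}
\label{eqn-cut}
\mathcal{J}(D)\geq\Ctot+\max\big\{\Gamma(Ns^\star u_D),\ \Gamma(\one-N(1-s^\star)u_D)\big\}\quad\mbox{for all nonempty }D.
\end{equation}
In the Gaussian model, the right side of~\eqref{eqn-cut} is $\frac{N^2}8(u_D-u)^\top S^\eta(u_D-u)$. For identical Gaussian sensors, \eqref{eqn-cut} is~\eqref{eqn-intro}.
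\end{theorem}

\begin{IEEEproof}
Fix $l$ and $\lambda=\lambda^\star_l$, and drop the superscript. By Theorem~\ref{thm-optimal}, the first claim follows from
\begin{equation}
\label{eqn-three}
\max_i\max_{p\in\mathcal{R}(e_i)}\Psi_p(\lambda)=\max_{p\in\Delta}\Psi_p(\lambda)=\log\rho(M).
\end{equation}

Since $Z(n)$ is linear in the initial profile, $z\mapsto\E_z[e^{\lambda Z(n)}]$ is convex. Hence $G_n(p,\lambda)\leq\max_i\E_{e_i}[e^{\lambda Z(n)}]$ for every $p\in\Delta$. Lemma~\ref{lem-confined} with $T=\mathcal{R}(e_i)$ bounds the growth rate of the $i$-th expectation by $\max_{q\in\mathcal{R}(e_i)}\Psi_q(\lambda)$. This proves the first equality.

By~\eqref{eqn-fk}, the sum of row $D$ of $M^n$ is the expectation under $\Prob_{u_D}$ of $e^{\lambda Z(n)}$, restricted to the event that $p(t)$ is uniform on some set at each $t\leq n$. Each $z\in K(p)$ is a convex combination of the vectors $u_D$, where $D$ ranges over the nonempty upper level sets of $z$. Convexity of the exponential and part~2) of Lemma~\ref{lem-doubly} now show that $G_n(p,\lambda)$ is at most the largest row sum of $M^n$. So $\Psi_p(\lambda)\leq\log\rho(M)$.

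Conversely, $\rho(M)=\rho(M')$ for some irreducible principal submatrix $M'$ of $M$. The vectors $u_D$ that index $M'$ lie in one class $K(p)$, so the row sums of $(M')^n$ are at most $G_n(p,\lambda)$. This completes the proof of~\eqref{eqn-three}.

If $W$ is doubly stochastic, then $W^\top u_D=u_D$ exactly when the rows in $D$ are supported in $D$. Thus $c(u_D)=\mathcal{J}(D)$. With a positive diagonal, $W^\top u_D=u_{D'}$ forces $D\subseteq D'$. Then $M$ is triangular when the sets are ordered by size, and $\log\rho(M)=\max_D\{\Lambda(u_D,\lambda)-\mathcal{J}(D)\}$. This gives~\eqref{eqn-cut}. The Gaussian forms follow from~\eqref{eqn-gamma-gauss} and $\|u_D-u\|^2=1/|D|-1/N$.
\end{IEEEproof}

\section{Examples}
\label{sec-examples}
Three computations measure the distance between the exact results and the earlier bounds.

\mypar{The best threshold in terms of $r$} Consider the Gaussian model under Assumption~\ref{ass-nondeg}(a), and put
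\[
\tau=\frac{N^2}8\max_j\,(e_j-u)^\top S^\eta(e_j-u)\leq\frac{N(N-1)}8\|S^\eta\|.
\]
If $|\log r|\geq\tau$, then all sensors are asymptotically optimal. Indeed, for $p\neq u$, the norm $\|z-u\|$ is a positive constant on $K(p)$. So~\eqref{eqn-r} and Markov's inequality give $\Prob_z(p(n)\in K(p))\leq r^n$ for $z\in K(p)$. By convexity, $\Lambda^l(\cdot,N/2)\leq\tau-\Ctot$ on $\Delta$. Hence $\Psi_p^l(N/2)\leq\log r+\tau-\Ctot$, and~\eqref{eqn-optimal} holds.

The threshold in~\cite[Theorem 6]{Source} is at least $N^2\|S^\eta\|/8$, which exceeds $\tau$. For no $S^\eta$ can $\tau$ be lowered, because in switching fusion $\mathcal{J}(\{j\})=|\log r|$ for all $j$ and~\eqref{eqn-cut} is necessary.

\mypar{A network with a bottleneck} Join two cliques, each with $n=N/2\geq2$ identical Gaussian sensors, by one link. Let the links fail independently with probability $e^{-\omega}$, $\omega>0$. Use symmetric weights that are positive on the diagonal and on the active links, such as the Metropolis weights. Then $\mathcal{J}(D)$ is $\omega$ times the number of links that leave $D$.

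A nonempty set with $|D|<n$ splits a clique, so at least $n-1$ links leave it. Equality holds for a single sensor that is not on the bridge. For $n\leq|D|<N$, at least one link leaves $D$, and $(N-|D|)/|D|\leq1$. By~\eqref{eqn-intro}, all sensors are optimal if and only if
\[
\omega\geq\frac{N-1}{n-1}\,\Ctot.
\]
This threshold is at most $3\Ctot$ for every $N$. Since $\mathcal{J}=\omega$, the sufficient condition from~\cite{NonGaussian,Rate,Inaccuracy} requires $\omega\geq(N-1)\Ctot$.

\mypar{A nonconvex rate function} Take five identical Gaussian sensors with $\Ctot=10$. With probability $1/(1+e^2)$, let $W=A$, the matrix that averages sensors $\{1,2,3\}$ and leaves the others unchanged. Otherwise let $W=B$, which does the same for $\{2,3,4,5\}$. This model satisfies the assumptions of~\cite{Source} and~\cite{Inaccuracy}. Here
\[
-\psi_p(\lambda)=c(p)+8\lambda-8\lambda^2\|p\|^2.
\]
Put $a=u_{\{1,2,3\}}-u$, $b=u_{\{2,3,4,5\}}-u$, and $\gamma=\log(1+e^{-2})<0.14$. Then
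\[
\|a\|^2=\tfrac2{15},\qquad\|b\|^2=\tfrac1{20},\qquad Aa=a,\qquad Bb=b,\qquad Ba=-\tfrac23b,\qquad Ab=-\tfrac14a.
\]
Thus $\mathcal{R}(e_2)$ consists of $e_2$, $u$, and the two branches
\[
\mathcal{B}_1=\{u+6^{-n}a,\ u-\tfrac23\,6^{-n}b:\ n\geq0\},\qquad
\mathcal{B}_2=\{u+6^{-n}b,\ u-\tfrac14\,6^{-n}a:\ n\geq0\}.
\]
Neither branch can be reached from the other. The costs are $c(e_2)=\infty$, $c(u)=0$, and, for $t\neq0$, $c(u+ta)=\gamma+2$ and $c(u+tb)=\gamma$.

On $\mathcal{B}_1$, the two kinds of profiles have $\|p\|^2\leq1/3$ and $\|p\|^2\leq2/9$, respectively. It follows that $-\psi_p(3/2)\geq\gamma+8$ on $\mathcal{B}_1\cup\{u\}$. On $\mathcal{B}_2$ we have $\|p\|^2\leq1/4$, and $-\psi_p(2)\geq\gamma+8$ on $\mathcal{B}_2\cup\{u\}$. The pair $p=q=u+b$ gives exactly $\gamma+8$ in~\eqref{eqn-exponent}. Hence
\[
\mathcal{E}_2=\gamma+8.
\]

Now let $g=\max\{\psi_{u+a},\psi_{u+b}\}$. Bounding the maximum by the average,
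\[
g(\lambda)\geq-(\gamma+1)-8\lambda+\tfrac73\lambda^2\geq-\big(\gamma+\tfrac{55}7\big).
\]
The two events on which all the matrices are equal show that $\liminf_k\frac1k\log\E[e^{k\lambda x_2(k)}|H_0]\geq g(\lambda)$. So no choice of $\lambda$ in the Chernoff bound gives an exponent above $\gamma+55/7<\mathcal{E}_2$. Moreover, $I_2$ is not convex. Otherwise~\eqref{eqn-hull} would give $I_2\leq g^*$, and~\eqref{eqn-fenchel} would give $\mathcal{E}_2\leq\gamma+55/7$.

\section{Conclusion}
\label{sec-conclusion}
We proved the LDP for running consensus over arbitrary i.i.d. random networks, computed the error exponent of each sensor, and characterized asymptotic optimality. The exponent of a sensor is set by two modes that its profile chain can visit in succession, and it depends on the weights as well as on the graph. For doubly stochastic weights with positive diagonals, the modes are elementary, and optimality of the whole network depends on the network only through its cut probabilities. The formula for an individual sensor is an optimization over a reachable set that may be infinite, and for general directed networks the modes are defined by a limit. We do not claim an efficient algorithm for evaluating it in those cases.

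\appendix

\subsection{Proof of Lemma~\ref{lem-reach}}
Reflexivity is the case $n=0$ of the definition. The set $\mathcal{R}(p)$ is closed and invariant under $A^\top$ for each $A$ in the support, which gives transitivity. By~\eqref{eqn-nonexp}, the distance from $q$ to $\mathcal{R}(p)$ is $1$-Lipschitz in each of $p$ and $q$. So the relation is closed.

If $z\reach q$, some product of $n$ matrices from the support takes $z$ to a distance less than $\epsilon/3$ from $q$. The same holds for all nearby $n$-tuples of matrices, and these have positive probability. By~\eqref{eqn-nonexp}, the same $n$ and the same event serve, with accuracy $\epsilon$, for all pairs $(z',q')$ with $\|z'-z\|_1<\epsilon/3$ and $\|q'-q\|_1<\epsilon/3$. Finitely many such neighborhoods cover the compact set $\{(z,q):z\reach q\}$.

\subsection{Proof of Lemma~\ref{lem-loop}}
Let $K=K(p)$, and let $K^\epsilon$ be its open $\epsilon$-neighborhood in $\Delta$. Choose $m$ with $G_m(p,\lambda)<e^{am}$. We claim that, for some $\epsilon>0$,
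\begin{equation}
\label{eqn-block}
\E_z\big[e^{\lambda^\top Z(m)};\,p(m)\in K^\epsilon\big]\leq e^{am}\qquad\mbox{for all }z\in K^\epsilon.
\end{equation}
Otherwise, for each $j$, some $z^j\in K^{1/j}$ violates~\eqref{eqn-block} with $\epsilon=1/j$. Along a subsequence, $z^j\to z\in K$. Drive all these chains by the same matrices, so that their paths converge to the path from $z$. If the $j$-th path ends in $K^{1/j}$ for infinitely many $j$, then the limit path ends in $K$. The integrands on the right of~\eqref{eqn-fk} are uniformly bounded. The reverse Fatou lemma thus gives $\E_z[e^{\lambda^\top Z(m)};p(m)\in K]\geq e^{am}$, a contradiction.

Apply~\eqref{eqn-block} to consecutive blocks of $m$ steps, and bound the contribution of each remaining step by $e^{\ell(\|\lambda\|)}$. We get $B<\infty$ such that
\begin{equation}
\label{eqn-stay}
\E_z\big[e^{\lambda^\top Z(n)};\,p(0),\dots,p(n)\in K^\epsilon\big]\leq Be^{an}\qquad\mbox{for all $z$ and $n$.}
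\end{equation}

Next, $p$ has an open neighborhood $U$ such that $z\reach y\reach z'$ with $z,z'\in U$ implies $y\in K^\epsilon$. If not, compactness and the closedness of $\reach$ would give $y\notin K^\epsilon$ with $p\reach y\reach p$, which is absurd. Hence a path that starts and ends in $U$ stays in $K^\epsilon$, and $K(z)\subseteq K^\epsilon$ for $z\in U$. Both claims now follow from~\eqref{eqn-stay}.

\subsection{Proof of Lemma~\ref{lem-confined}}
Cover $T$ by finitely many sets $U_1,\dots,U_m$ from Lemma~\ref{lem-loop}, with a common constant $B$, and let $O$ be their union. We use a last exit decomposition. Given a path $p(0),\dots,p(k-1)$ in $O$, pick a set $U_j$ that contains $p(0)$, and cut the path after its last visit to $U_j$. Repeat with the remainder. No set is picked twice. So $\{0,\dots,k-1\}$ splits into at most $m$ intervals, and on each of them the path starts and ends in one set $U_j$.

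There are at most $m(km)^m$ choices of the intervals and their sets. Fix one. For $z\in U_j$, an interval with $n+1$ points contributes at most
\[
\E_z\big[e^{\lambda^\top Z(n+1)};\,p(n)\in U_j\big]\leq e^{\ell(\|\lambda\|)}Be^{an}\leq B'e^{a(n+1)},
\]
for a constant $B'\geq1$. By the Markov property and the union bound, the expectation in the lemma is at most $m(kmB')^me^{ak}$.

\subsection{Proof of Lemma~\ref{lem-cara}}
The function $(q^0,\dots,q^d,x)\mapsto\sup_\lambda\min_j\{\lambda^\top x-f_{q^j}(\lambda)\}$ is l.s.c., and the admissible tuples form a nonempty compact set. So the minimum is attained and is l.s.c. in $x$.

Discard from $T$ the points with $f_p\equiv-\infty$; if none remain, the claim is trivial. The supremum of the remaining $f_p$ is finite, by upper semicontinuity on $\Delta$. Any $d+1$ points of $T$ can be arranged into an admissible tuple $(q^0,\dots,q^d)$. For a convex combination $x=\sum_j\theta_jx_j$, convexity of the conjugate gives
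\[
I_i^f(x)\leq\big(\max_jf_{q^j}\big)^*(x)\leq\sum_j\theta_jf_{q^j}^*(x_j).
\]
Thus $I^f_i$ is an l.s.c. minorant of the function~\eqref{eqn-hull}, and so $I_i^f\leq(\sup_{p\in T}f_p)^*$.

\subsection{Proof of Lemma~\ref{lem-lower}}
Fix $x$ with $I:=I_i(x)<\infty$, and let $q^0,\dots,q^d$ attain the minimum in~\eqref{eqn-rate}. Put $K_j=K(q^j)$ and $g=\max_j\Psi_{q^j}$. Then $g$ is finite and convex, and $g^*(x)=I\geq0$. Fix $\delta\in(0,1)$, and let $b=(I+3)/\delta$. We build a path from $m$ long pieces, where $m$ does not depend on $k$. This keeps the errors made at the junctions from accumulating.

\mypar{Step 1: Choice of the pieces} For $\|\lambda\|\leq b$ and all $z$,
\[
\E_z\big[e^{\lambda^\top Z(n)};\,\|Z(n)\|>nR\big]\leq e^{n(\ell(b+1)-R)}.
\]
Choose $R>0$ so large that the right side is at most $\frac12e^{ng(\lambda)}$ for all $n\geq1$ and $\|\lambda\|\leq b$. Let $Y$ be a finite $(\delta/b)$-net of the ball $\{\|y\|\leq R\}$, contained in that ball. For $y\in Y$, define
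\[
h_n(y)=-\frac1n\log\,\max_j\sup_{z\in K_j}\Prob_z\big(p(n)\in K_j,\ \|Z(n)/n-y\|\leq\delta/b\big)\in[0,\infty].
\]
By~\eqref{eqn-mode}, $\max_jG_n(q^j,\lambda)\geq e^{ng(\lambda)}$. Therefore,
\[
\tfrac12e^{ng(\lambda)}\leq\sum_{y\in Y}e^{n(\lambda^\top y+\delta-h_n(y))},\qquad\|\lambda\|\leq b.
\]
For $n\geq\log(2|Y|)/\delta$ and all $\|\lambda\|\leq b$, it follows that
\[
\min_{y\in Y}\big\{h_n(y)+\lambda^\top(x-y)\big\}\leq\lambda^\top x-g(\lambda)+2\delta\leq I+2\delta.
\]
The minimax theorem then gives a probability vector $\theta$ on $\{y\in Y:h_n(y)<\infty\}$ such that
\[
\sum_y\theta_yh_n(y)+b\,\Big\|x-\sum_y\theta_yy\Big\|\leq I+2\delta.
\]
In particular, $\|x-\sum_y\theta_yy\|\leq\delta$.

Fix an integer $m\geq2R|Y|/\delta$. List each $y$ exactly $\lfloor m\theta_y\rfloor$ times, and complete the list to length $m$ with a minimizer of $h_n$. This moves a mass of at most $|Y|/m$ by a distance of at most $2R$, and it does not increase the average of $h_n$. The list $y_1,\dots,y_m$, which depends on $n$, satisfies
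\begin{equation}
\label{eqn-list}
\frac1m\sum_{s=1}^mh_n(y_s)\leq I+2\delta,\qquad\Big\|x-\frac1m\sum_{s=1}^my_s\Big\|\leq2\delta.
\end{equation}

\mypar{Step 2: Joining the pieces} Choose $\epsilon>0$ with $\delta/(2m\epsilon)>\ell(1)+I+3$, and take $n_0$ and $\kappa$ from Lemma~\ref{lem-reach}. For large $k$, let $n=\lfloor k/m\rfloor-n_0$. Each $K_j$ is covered by finitely many open $\epsilon$-balls with centers in $K_j$. Hence there is $\kappa'>0$, independent of $n$, such that for each $s$ we can find $j_s$ and $z^s,\hat z^s\in K_{j_s}$ with
\begin{equation}
\label{eqn-piece}
\Prob_{z^s}\big(\|p(n)-\hat z^s\|_1<\epsilon,\ \|Z(n)/n-y_s\|\leq\delta\big)\geq\kappa'e^{-nh_n(y_s)}.
\end{equation}
Reorder the list so that $j_1\leq\dots\leq j_m$, and put $\hat z^0=e_i$. Then $\hat z^{s-1}\reach z^s$, so some $n_s\leq n_0$ satisfies
\begin{equation}
\label{eqn-link}
\Prob_{\hat z^{s-1}}\big(\|p(n_s)-z^s\|_1<\epsilon\big)\geq\kappa.
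\end{equation}

Starting at time $0$, mark consecutive blocks of lengths $n_1,n,n_2,n,\dots,n_m,n$. They fit in $\{0,\dots,k-1\}$. On each block, run an auxiliary chain with the variables $(V(t),\xi(t))$ of that block. Start it at $\hat z^{s-1}$ on the $s$-th short block and at $z^s$ on the $s$-th long block. Let $\mathcal{A}$ be the event that all $2m$ auxiliary chains realize their events in~\eqref{eqn-link} and~\eqref{eqn-piece}. The blocks are independent, so~\eqref{eqn-list} gives
\begin{equation}
\label{eqn-A}
\Prob(\mathcal{A})\geq(\kappa\kappa')^me^{-k(I+2\delta)}.
\end{equation}

\mypar{Step 3: Comparison with the true chain} By~\eqref{eqn-nonexp}, the distance between the chain started at $e_i$ and the current auxiliary chain does not increase within a block. On $\mathcal{A}$, it increases by at most $\epsilon$ from one block to the next. So it never exceeds $2m\epsilon$. Let $F$ be the set of times $t<k$ outside the long blocks. This set is deterministic, and $|F|\leq m(n_0+1)$. On $\mathcal{A}$,
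\[
\Big\|Z(k)-n\sum_{s=1}^my_s\Big\|\leq k\delta+\Xi,\qquad\Xi:=2m\epsilon\sum_{t<k}|\xi(t)|+\sum_{t\in F}|\xi(t)|.
\]
Markov's inequality for $e^{\Xi/(2m\epsilon)}$ gives
\[
\Prob(\Xi>k\delta)\leq\exp\Big(-\frac{k\delta}{2m\epsilon}+k\ell(1)+|F|\,\ell\big(1+\tfrac1{2m\epsilon}\big)\Big)=O\big(e^{-k(I+3)}\big).
\]
This is negligible compared with~\eqref{eqn-A}. Since $mn/k\to1$ and $\|y_s\|\leq R$, \eqref{eqn-list} shows that $\|Z(k)/k-x\|<5\delta$ on $\mathcal{A}\cap\{\Xi\leq k\delta\}$ for large $k$. Thus
\[
\liminf_{k\to\infty}\frac1k\log\Prob_{e_i}\big(\|Z(k)/k-x\|<5\delta\big)\geq-I-2\delta.
\]
Letting $\delta\downarrow0$ proves the lemma.

\subsection{Proof of Lemma~\ref{lem-doubly}}
For a doubly stochastic $A$ and $y=A^\top z$, expanding the square gives
\[
\|z\|^2-\|y\|^2=\sum_{j,m}A_{jm}(z_j-y_m)^2.
\]
So $\|y\|\leq\|z\|$, and equality means that $z_j=y_m$ whenever $A_{jm}>0$. Suppose that equality holds, and put $D=\{j:z_j\geq b\}$ and $D'=\{m:y_m\geq b\}$. The rows in $D$ are supported in $D'$, and the columns in $D'$ are supported in $D$. Hence $|D|=|D'|$ and, if $D$ is nonempty, $A^\top u_D=u_{D'}$. As $b$ is arbitrary, $y$ is a rearrangement of $z$. If $A$ has a positive diagonal, then $y=z$.

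The doubly stochastic matrices form a compact semigroup. So $p\reach q$ implies $q=A^\top p$ for some doubly stochastic $A$. The Euclidean norm is therefore constant on $K(p)$, which gives part~1). Every step of a path within $K(p)$ is a case of equality, which gives part~2). With positive diagonals, such a path is constant. Then, by~\eqref{eqn-fk}, $\E_z[e^{\lambda^\top Z(n)};p(n)\in K(p)]=e^{n\psi_z(\lambda)}$ for $z\in K(p)$, which gives part~3).

\end{document}
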